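\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{define}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
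\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{BPS Categories of Threefold Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the BPS categories, in the sense of P\u{a}durariu--Toda, of the curve classes on every simple flop of a smooth threefold. For each primitive triple of degree, Euler characteristic and weight, the category consists of the matrix factorisations of an isolated singularity that depends only on the degree. It vanishes when the degree exceeds the length of the flop. This proves categorical $\chi$-independence, the categorical form of strong rationality, for flops of all lengths, and shows that BPS categories do not classify flops. The main tool is a rigidity theorem for matrix factorisations over noncommutative crepant resolutions.
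\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simple flopping contraction $Y\to\Spec R$ collapses one curve $C\cong\PP^1$ in a smooth Calabi--Yau threefold. The multiplicity $\ell\le 6$ of the scheme-theoretic fibre along $C$ is its \emph{length}, and its curve counts are recorded by the Gopakumar--Vafa invariants $n_1,\dots,n_\ell$ \cite{BKL,Katz}. Donaldson--Thomas theory obtains $n_d$ from the semistable sheaves of degree $d$ and Euler characteristic $\chi$. Their moduli stacks vary greatly with $\chi$, but the count does not. This is the strong rationality of Pandharipande--Thomas \cite{PaTh}, and Davison \cite{Davison} conjectured that it persists for refined invariants.

Van Garderen \cite{vG} verified this for a family of flops of length two, in the Grothendieck ring of monodromic mixed Hodge structures. He also found that these invariants fail to tell the flops apart. His work raises two questions. At how fine a level does independence of $\chi$ hold for an arbitrary flop? And is that level fine enough to classify flops?

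The finest refinement now available replaces BPS invariants by the \emph{BPS categories} of P\u{a}durariu--Toda \cite{PTquiver,PThiggs}. These depend on a third integer, the weight $w$, subject to $\gcd(d,\chi,w)=1$. P\u{a}durariu and Toda conjecture a duality that exchanges $\chi$ and $w$ for Higgs bundles, and Toda \cite{TodaS} expects it on every Calabi--Yau threefold. It would yield \emph{categorical $\chi$-independence}. Over integral planar curves the duality is Arinkin's theorem \cite{Arinkin}. For non-reduced curves, the results we know of concern multiplicity two \cite{PThiggs,TodaS}. On a flop, every sheaf of degree $d$ is supported on the non-reduced cycle $d[C]$.

\subsection{Main result}

There is not yet a general definition of BPS categories for Calabi--Yau threefolds. For a flop we show that the moduli stack of semistable sheaves is a global critical locus, so the construction of P\u{a}durariu--Toda applies directly. It gives a $\Z/2$-graded dg category $\BB(d,\chi)_w$ of matrix factorisations over a twisted noncommutative crepant resolution of dimension $d^2+1$; see Definition \ref{def:BPS}.

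The case $\chi=1$ is elementary. The moduli space is then the scheme $Z_d$ studied by Katz \cite{Katz}, which is empty for $d>\ell$. For $d\le\ell$ it is a point of length $n_d$, presented as the critical scheme of a germ $g_d\in\C[[y_1,\dots,y_{d^2+1}]]$. This germ governs all the other cases.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $Y\to\Spec R$ be a simple flopping contraction of length $\ell$, with $Y$ smooth. If $d\ge1$ and $\gcd(d,\chi,w)=1$, then
\[
\BB(d,\chi)_w\simeq
\begin{cases}
\MF(\C[[y_1,\dots,y_{d^2+1}]],\,g_d) & d\le\ell,\\
0 & d>\ell.
\end{cases}
\]
In particular $\BB(d,\chi)_w$ is independent of $\chi$ and $w$, and $\BB(d,\chi)_w\simeq\BB(d,w)_{-\chi}$.
\end{introthm}

Davison's conjecture compares the invariants of Katz's moduli spaces with those of the contraction algebra $A_{\mathrm{con}}$ of Donovan--Wemyss \cite{DW16}. The case $\chi=0$ of Theorem \ref{thm:A} is this comparison for categories.

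\begin{corollary}\label{cor:con}
There is a potential $W$ on the two-loop quiver with $\Jac(W)\cong A_{\mathrm{con}}$ whose BPS categories in dimension $d$ are equivalent to $\MF(g_d)$ for $d\le\ell$, and are zero for $d>\ell$. Their Hochschild cohomology is the coordinate ring of $Z_d$.
\end{corollary}

The contraction algebra determines $R$ \cite{JKM}. In contrast, the second question has a negative answer, which extends the results of Brown--Wemyss \cite{BW18} for numbers and of van Garderen for Hodge structures.

\begin{corollary}\label{cor:class}
The BPS categories of curve classes do not classify flops.
\end{corollary}

The equivalences in Theorem \ref{thm:A} are not given by an explicit kernel. We make no claim about non-primitive triples, or about contractions of several curves. The proof has a geometric part and a homological part.

\subsection{Flops and Higgs bundles}

Let $\fM(d,\chi)$ be the smooth stack of semistable $\cO(1)$-twisted Higgs bundles on $\PP^1$, and let $B$ be the Hitchin base, which does not depend on $\chi$.

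\begin{introthm}[Propositions \ref{prop:crit} and \ref{prop:unram}]\label{thm:B}
For each $d$ there is a function germ $f_0$ at $0\in B$ such that, for every $\chi$, the stack of semistable sheaves on $Y$ of class $(d,\chi)$ is the critical locus of $f_0$ on $\fM(d,\chi)$. The map $Z_d\to B$ is a closed embedding.
\end{introthm}

The first statement rests on writing a neighbourhood of $C$ in the form used by Ferrari \cite{Ferrari}, whose deformation theory is computed in \cite{AK,BW24}; see also \cite{BW26}. Functions on a Hitchin base were used to prove cohomological $\chi$-independence for local curves by Kinjo--Koseki \cite{KK}, building on \cite{MS,KM}. The second statement is what lets us move a singularity from one value of $\chi$ to another.

\subsection{Generically constant families are constant}

A flop deforms to a threefold with disjoint $(-1,-1)$-curves, and this is how $n_d$ is usually computed \cite{BKL,Katz}. That deformation destroys the category. We alter it, by a function on $B$, so that the $n_d$ curves of degree $d$ merge into one critical point of type $g_d$ over an integral spectral curve. There $\chi$ is irrelevant. The following theorem carries the answer back to the special fibre.

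\begin{introthm}[Theorem \ref{thm:rigid}]\label{thm:C}
Let $\Lambda$ be a Calabi--Yau algebra, finite over a finitely generated commutative algebra $A$. Suppose $\Lambda=\mathbf{R}\!\End_X(\cV)$ for a vector bundle $\cV$ on a smooth variety $X$ projective over $A$. Let $f\in A\otimes\C[[s]]$ be such that the critical locus of $f|_{s=0}$ on $X$ lies over one point of $\Spec A$. Then, near that point, the Hochschild cohomology of the curved algebra $(\Lambda,f)$ is free over $\C[[s]]$. If the class of $\partial_sf$ vanishes on the generic fibre, the family of matrix factorisation categories is constant.
\end{introthm}

The freeness is a variant of the Barannikov--Kontsevich theorem on twisted de Rham complexes, and we deduce it from Saito's theory.

\subsection{Outline of the paper}

In \S\ref{sec:geom} we construct the critical chart, and in \S\ref{sec:tools} we set up the categorical tools. Stable sheaves are studied in \S\ref{sec:stable}, which completes the proof of Theorem \ref{thm:B}. Theorem \ref{thm:A} and its corollaries are proved in \S\ref{sec:calc}, using Theorem \ref{thm:C}. The latter is proved in \S\ref{sec:rigid}.

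\section{Flopping Geometry}\label{sec:geom}

Throughout, $T=\C[[s]]$ and $K$ is an algebraic closure of $\C((s))$. For a function depending on $s$, a subscript $0$ denotes its reduction modulo $s$.

We take $(R,\mathfrak{o})$ to be complete local. Then $H^1(\cO_Y)=0$, every coherent sheaf on $Y$ has $H^2=0$, and there is a globally generated line bundle $\cO(1)$ of degree one on $C$. The degree of a sheaf supported on $C$ is its multiplicity along $C$, and its slope is $\chi/d$. We use two known facts.
\begin{itemize}
\item[(G1)] For general $t\in\mathfrak{o}$, the surface $Y_t=\{t=0\}\subset Y$ is a normal crepant partial resolution of a Du Val singularity \cite{Reid}.
\item[(G2)] The contraction has a flat deformation $\cY$ over $T$ such that the complete curves in the geometric generic fibre are disjoint smooth rational curves $C_i$ with normal bundle $\cO(-1)^{\oplus2}$. The number of degree $d$ is $n_d$, and $n_d>0$ if and only if $d\le\ell$ \cite[\S2]{BKL}.
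\end{itemize}
We will replace $s$ by a root of $s$ whenever convenient.

\subsection{Two charts}

\begin{lemma}\label{lem:charts}
The completion of $\cY$ along $C$ is obtained by gluing the two charts $\Spf\C[x][[z,v,s]]$ and $\Spf\C[x'][[z',v',s]]$ via
\begin{equation}\label{eq:glue}
x'=x^{-1},\qquad z'=x^{-1}z,\qquad v'=x^3\bigl(v+\xi(x,z,s)\bigr),
\end{equation}
for some $\xi$ in the ideal $(z,s)$ of $\C[x^{\pm1}][[z,s]]$.
\end{lemma}

\begin{proof}
Choose sections $x_0,x_1$ of $\cO(1)$ that restrict to a basis on $C$. Since $H^1(I_C)=0$, the sheaf $I_C(1)$ is regular in the sense of Castelnuovo--Mumford, hence globally generated. A general section $x_2$ of it therefore gives a nowhere vanishing section of the rank two bundle $(I_C/I_C^2)(1)$ on $C$. The bundle $\cO(1)$, these three sections and a volume form $\Omega$ all extend to $\cY$, because $\cO_Y$ and $\cO_Y(1)$ have no higher cohomology.

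Put $x=x_1/x_0$ and $z=x_2/x_0$, and complete them to formal coordinates $x,z,v$ where $x_0\neq0$. After integrating in $v$ we may assume $\Omega=dx\wedge dz\wedge dv$. In the same way choose $v'$ where $x_1\ne0$, with $\Omega=-dx'\wedge dz'\wedge dv'$. Comparing the two expressions gives $\partial v'/\partial v=x^3$.
\end{proof}

We fix these choices; the results hold for any of them. Let $\pi$ be the morphism from $\cY$ to the total space $S$ of $\cO_{\PP^1}(1)$ defined by $x_0,x_1,x_2$.

\subsection{The critical chart}

A pure one-dimensional sheaf with proper support on $S$ is a Higgs bundle $(V,\phi\colon V\to V(1))$ on $\PP^1$. The stack $\fM(d,\chi)$ of semistable Higgs bundles of rank $d$ and Euler characteristic $\chi$ is smooth. Its good moduli space $M(d,\chi)$ has dimension $d^2+1$, and the characteristic polynomial defines a proper map to
\[
B=\textstyle\bigoplus_{i=1}^dH^0(\PP^1,\cO(i)).
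\]
Write $\cB=\C[B]\otimes T$, and let $\widehat\cB$ be its completion at the origin. With $\Xi=\int_0^z\xi\,dz$, define
\begin{equation}\label{eq:f}
f=\Res_{x=0}\tr\Xi(x,\phi,s)\,dx.
\end{equation}
The traces $\tr\phi^j$ are polynomials in the coefficients of the characteristic polynomial, and their order tends to infinity with $j$. Hence $f\in\widehat\cB$. Let $\Crit(f)\subset\fM(d,\chi)\times_B\Spec\widehat\cB$ be its critical locus relative to $T$.

\begin{prop}\label{prop:crit}
Let $T'$ be a complete local Noetherian $T$-algebra with residue field $\C$. Then $\pi_*$ identifies flat families over $T'$ of semistable sheaves on $\cY$ of class $(d,\chi)$ with $T'$-points of $\Crit(f)$. It preserves morphisms between families of the same slope. A sheaf on $Y$ is stable if and only if its pushforward is stable.
\end{prop}

\begin{proof}
By Grothendieck's existence theorem we may assume that $T'$ is Artinian. To lift a family $(V,\phi)$ to $\cY$ is to give endomorphisms $v,v'$ of $V$ on the two charts of $\PP^1$ that commute with $\phi$, satisfy \eqref{eq:glue}, and are nilpotent. Nilpotence is automatic: on the closed fibre $\xi(x,\phi,0)$ is nilpotent, so the coefficients of the characteristic polynomial of $v$ are global sections of the bundles $\cO(-3i)$.

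A lift therefore exists if and only if the \v{C}ech cocycle $(\xi(x,\phi,s),0)$ is zero in
\[
\mathbb{H}^1\bigl(\End V(-3)\xrightarrow{[\phi,-]}\End V(-2)\bigr).
\]
This complex is Serre dual to the deformation complex $\End V\to\End V(1)$. The cocycle corresponds to the one-form $\dot\phi\mapsto\Res_{x=0}\tr(\xi(x,\phi,s)\dot\phi)\,dx$, which is $df$. So a lift exists exactly on the critical locus.

If $\psi\colon V_1\to V_2$ is a morphism of Higgs bundles that carry lifts, the local commutators $v\psi-\psi v$ glue to a morphism of Higgs bundles $V_1\to V_2(-3)$. This vanishes when $V_1$ and $V_2$ are semistable of the same slope. Thus lifts are unique and morphisms are preserved.

Finally, for a Higgs subbundle $V_1\subset V$ over $\C$, the endomorphism $v$ induces a morphism of Higgs bundles $V_1\to(V/V_1)(-3)$. It vanishes if $V_1$ is the maximal destabilising subobject, or if $V$ is semistable and $V_1$ has the same slope. Then $V_1$ is a subsheaf on $Y$. So stability and semistability on $Y$ agree with the same notions on $S$.
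\end{proof}

\section{The Categorical Toolbox}\label{sec:tools}

Let $\Lambda$ be a Noetherian ring of finite global dimension and $f$ a central non-zero-divisor. A matrix factorisation of $f$ is a finitely generated $\Z/2$-graded projective module with an odd endomorphism $D$ such that $D^2=f$. We write $\MF(\Lambda,f)$ for the idempotent completion of the $\Z/2$-graded dg category that they form. Every object is a summand of a factorisation on a free module. Every finitely generated $\Lambda/f$-module has a \emph{stabilisation} in $\MF(\Lambda,f)$, and this identifies $\MF(\Lambda,f)$ with the singularity category of $\Lambda/f$ up to summands \cite{Eisenbud,Orlov}.

\subsection{Windows}\label{ssec:windows}

Fix $r,k\ge1$ and $\nu\in\Z$, and let $\GL_k$ act by conjugation on $\gl_k^{\oplus(r^2+1)}$. For $0<j<k$ let $\lambda_j$ be the cocharacter with weights $(1^j,0^{k-j})$, and put
\begin{equation}\label{eq:interval}
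I_j=\Bigl[\,\tfrac{\nu j}{k}-\tfrac12r^2j(k-j),\ \tfrac{\nu j}{k}+\tfrac12r^2j(k-j)\,\Bigr].
\end{equation}
Let $\cV$ be the sum of the irreducible representations of central weight $\nu$ whose $\lambda_j$-weights lie in $I_j$ for all $j$. It is non-zero, since it contains the minuscule representation of central weight $\nu$. We assume that $\nu$ is \emph{generic}, meaning that no $I_j$ has an integral endpoint.

Let $(\Spec A,p_0)$ be a connected \'etale neighbourhood of the origin in the affine quotient, and let $U$ be the base change of $\gl_k^{\oplus(r^2+1)}$ to $\Spec A$. Define
\[
\Lambda=(\C[U]\otimes\End\cV)^{\GL_k}.
\]
Call a point of $\Spec A$ \emph{stable} if it corresponds to a simple representation. Near such a point $A$ is smooth and $\Lambda$ is an Azumaya algebra.

\begin{lemma}\label{lem:nccr}
After shrinking $\Spec A$, the following hold.
\begin{itemize}
\item[(N1)] $\Lambda$ is finite over $A$, homologically smooth, and Calabi--Yau.
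\item[(N2)] There are a smooth variety $X$ projective over $\Spec A$ and a vector bundle $\cV$ on $X$ with $\mathbf{R}\!\End_X(\cV)=\Lambda$.
\end{itemize}
The variety $X$ can be taken to be smooth over $[U/\GL_k]$.
\end{lemma}

\begin{proof}
If $k=1$ or $(r,k)=(1,2)$, then $\Lambda=A$ is smooth and (N1) is clear. Otherwise the non-simple locus in $U$ has codimension at least two. Then \cite[Theorem 1.6.4]{SVdB} says that $\Lambda$ is a twisted noncommutative crepant resolution of the Gorenstein ring $A$: it has finite global dimension, is Cohen--Macaulay, and is Azumaya in codimension one. Once $\omega_A$ is trivial, the reduced trace gives $\Hom_A(\Lambda,\omega_A)\cong\Lambda$, and such an order is Calabi--Yau \cite[Theorem 7.2.14]{Ginzburg}.

Following \cite{PTquiver}, let $X\subset[(U\times\C^k)/\GL_k]$ be the locus where the vector generates the representation. This is a noncommutative Hilbert scheme, so it is smooth and projective over $\Spec A$. On the unstable stratum where the vector generates a subspace of codimension $j$, the determinant of the conormal bundle has weight $r^2j(k-j)+j$. The weights of $\End\cV$ there are at most $r^2j(k-j)$ in absolute value. By the quantisation theorem \cite{Teleman,HL}, the cohomology of $\End\cV$ on $X$ equals its cohomology on the whole stack. Since $\End\cV$ has central weight zero, this is $\Lambda$.
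\end{proof}

\begin{lemma}\label{lem:gen}
Let $f_0\in A$ vanish at $p_0$, and suppose its critical locus on $U$ lies over $p_0$. Let $P$ be the stabilisation of the sum of the simple $\Lambda$-modules at $p_0$, and put $\cA=\End(P)$. If $\widehat\Lambda$ is the completion at $p_0$, then
\[
\MF(\widehat\Lambda,f_0)\simeq\Perf\cA\simeq\MF(\Lambda,f_0),\qquad \MF(\Lambda[[s]],f_0)\simeq\Perf(\cA\otimes T).
\]
\end{lemma}

\begin{proof}
Let $\m\subset A$ be the ideal of $p_0$. By the Nullstellensatz and the Reynolds operator, there is an $N$ such that every element of $\m^N$ has the form $\theta(f_0)$ for an invariant vector field $\theta$ on $U$. Such a $\theta$ is a derivation of each of the three rings. Applying it to $D^2=f_0$ shows that $\m^N$ acts null-homotopically on every factorisation. In particular $\cA$ has finite-dimensional cohomology supported at $p_0$, so $P$ has the stated endomorphism algebra in each category.

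It also follows that every object is a summand of its tensor product with the Koszul complex on generators of $\m^N$. In the singularity category this tensor product is a complex whose cohomology is killed by $\m^N$. Such modules are filtered by simple modules, or, over $\Lambda[[s]]$, by tensor products of simple modules with finite $T$-modules. Hence $P$ generates.
\end{proof}

\subsection{Hochschild cohomology in families}

\begin{setup}\label{setup}
Let $A$ be a finitely generated commutative algebra and $\Lambda$ an $A$-algebra satisfying (N1) and (N2). Let $f\in A\otimes T$, and suppose that the critical locus of $f_0$ on $X$ lies over one point $p_0\in\Spec A$.
\end{setup}

Let $\sH(f)$ be the $\Z/2$-graded cohomology of
\begin{equation}\label{eq:cochains}
\Bigl(\textstyle\bigoplus_{j\ge0}\Hom_\C(\Lambda^{\otimes j},\Lambda\otimes T),\ \delta+[f,-]\Bigr).
\end{equation}
Here cochains are extended $T$-linearly, $\delta$ is the Hochschild differential, and the Gerstenhaber bracket $[f,-]$ inserts $f$ as an argument. This is Hochschild cohomology of the second kind \cite{PP}.

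There is a convergent spectral sequence $\HH^\bullet(\Lambda)\otimes T\Rightarrow\sH(f)$. So $\sH(f)$ is a finite $A\otimes T$-module, and its formation commutes with flat base change of the coefficients over $A\otimes T$. Define $\sH(f_0)$ in the same way over $\C$. For a $K$-point $p$ of $\Spec A$, let $\sH_p(f)$ be the localisation of $\sH(f)\otimes_TK$ at $p$.

\begin{theorem}\label{thm:rigid}
In Setup \ref{setup}, let $p$ range over the $K$-points of $\Spec A$ that specialise to $p_0$.
\begin{enumerate}
\item The localisation of $\sH(f)$ at $(p_0,s=0)$ is a finite free $T$-module, and
\[
\dim_\C\sH(f_0)=\textstyle\sum_p\dim_K\sH_p(f).
\]
\item If the class of $\partial_sf$ vanishes in every $\sH_p(f)$, there is a $T$-linear equivalence $\MF(\Lambda[[s]],f)\simeq\MF(\Lambda[[s]],f_0)$.
\end{enumerate}
\end{theorem}

The proof is deferred to \S\ref{sec:rigid}. We record how $\sH$ acts on factorisations. Suppose that a central element $a$ is the coboundary of $\zeta=\sum_j\zeta_j$, where $\zeta_j$ has $j$ arguments. Evaluating this identity on a matrix $D$ with $D^2=f$ gives
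\begin{equation}\label{eq:action}
a=\bigl[D,\textstyle\sum_j\pm\zeta_j(D,\dots,D)\bigr].
\end{equation}
So the annihilator of $\sH$ acts null-homotopically on every factorisation. In particular, $\sH(f_0)=0$ implies $\MF(\Lambda,f_0)=0$.

\begin{lemma}\label{lem:local}
Let $\Lambda$ be as in \S\ref{ssec:windows}, let $f\in A\otimes T$, and let $p$ be a $K$-point of $\Spec A$.
\begin{enumerate}
\item If $p$ is stable and is an isolated critical point of $f$, then $\sH_p(f)$ is the Jacobian algebra of $f$ at $p$.
\item Suppose $p$ is not stable, and the closed orbit in $U$ over $p$ is critical for $f$ with non-degenerate Hessian in the normal directions. Then $\sH_p(f)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near $p$, the cohomology $\HH^\bullet(\Lambda)$ consists of polyvector fields, and the first differential is contraction with $df$. This Koszul complex resolves the Jacobian algebra.

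(2) Work over $K$. Equip a finite projective resolution of $\Lambda$ over $\Lambda^e$ with higher homotopies for $f\otimes1-1\otimes f$, as in \cite[\S7]{Eisenbud}. This gives a matrix factorisation $\Delta$. Insertion of $f$ gives such homotopies on the bar resolution, and any two choices are homotopy equivalent. Hence $\sH(f)\otimes K$ is the cohomology of $\Hom_{\Lambda^e}(\Delta,\Lambda)$. It suffices to show that $\Delta$ is contractible near $(p,p)$.

View $\Delta$ as an equivariant factorisation on $U\times U$ whose terms are summands of sums of $\cV\boxtimes\cV^\vee$. Since $p$ is not stable, some point $u$ of the closed orbit is fixed by some $\lambda_j$. Let $H$ be the cohomology of the fibre of $\Delta$ at $(u,u)$, graded by $\lambda_j$ acting on the first factor. Its weights are integers in $I_j$. By genericity, any two of them differ by less than $r^2j(k-j)$.

The weight one part of $T_uU$ has dimension $(r^2+1)j(k-j)$, and at most $j(k-j)$ of these dimensions are tangent to the orbit. So there are $c\ge r^2j(k-j)$ tangent vectors $e_1,\dots,e_c$ of weight $1$, and $c$ vectors of weight $-1$ dual to them under the Hessian. Differentiating $D^2=f\otimes1-1\otimes f$ twice shows that the derivatives of $D$ along these $2c$ vectors make $H$ a graded module over their Clifford algebra. This algebra is simple. If $H\ne0$, the product $e_1\cdots e_c$ therefore acts non-trivially, so two weights differ by $c$, which is impossible.

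Thus $H=0$, and $\Delta$ is contractible near $(u,u)$. The locus where $\Delta$ is not locally contractible is closed and invariant, and it misses the closed orbit over $(p,p)$. Its image therefore misses an affine neighbourhood of $(p,p)$. Over that neighbourhood a contracting homotopy exists, and the Reynolds operator makes it equivariant.
\end{proof}

\section{Stable Sheaves}\label{sec:stable}

\subsection{The special fibre}

The next result can be extracted from the tilting theory in \cite{DW19,vG21}. We give a direct proof.

\begin{prop}\label{prop:stable}
There is at most one stable sheaf on $Y$ of each slope. The image of $\Crit(f_0)$ in $M(d,\chi)$ is at most one point, represented by $G^{\oplus k}$ with $G$ stable.
\end{prop}

\begin{proof}
Let $G,G'$ be stable of the same slope. They have only scalar endomorphisms, so they are sheaves on the surface $Y_t$ of (G1). Let $\rho$ be the minimal resolution of $Y_t$, with exceptional curves $E_i$. From $\mathbf{R}\rho_*\mathbf{L}\rho^*G=G$ we get a surjection $G\to\rho_*\rho^*G$ with kernel $R^1\rho_*L_1\rho^*G$. The kernel has finite length, so it is zero by purity. The same holds for $G'$, and therefore $\Hom(\rho^*G,\rho^*G')=\Hom(G,G')$.

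Let $(-,-)$ be minus the intersection form, which is positive definite on proper curves. Let $\alpha,\alpha'$ be the cycles of $\rho^*G,\rho^*G'$. Since $\mathbf{R}\rho_*\cO_{E_i}(-1)=0$, we have $\Ext^q(\rho^*G,\cO_{E_i}(-1))=0$ for $q\le1$. Riemann--Roch then gives $(\alpha,E_i)\ge0$, and likewise for $\alpha'$.

Inverse Cartan matrices have non-negative entries, so the projections of $\alpha$ and $\alpha'$ to the span of the $E_i$ pair non-negatively. Their projections to the orthogonal line are positive multiples of one vector. Hence $\chi(\rho^*G,\rho^*G')=(\alpha,\alpha')>0$. By Serre duality there is a non-zero map between $G$ and $G'$ in one direction, so $G\cong G'$.

By Proposition \ref{prop:crit}, the image of $\Crit(f_0)$ has at most one point over $0\in B$. An arc in $\Crit(f_0)$ is a family of sheaves with proper support on $Y$. Such a family is supported on $C$, where $z$ is nilpotent. So the whole image lies over $0$.
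\end{proof}

All Higgs bundles in $\fM(d,1)$ are stable, so $M(d,1)$ is smooth. The critical scheme of $f_0$ on it is Katz's moduli space $Z_d$.

\begin{prop}\label{prop:unram}
The map $Z_d\to B$ is a closed embedding.
\end{prop}

\begin{proof}
Suppose $Z_d$ is non-empty, and let $F$ be its point. We must show that the map is injective on the tangent space at $F$.

The sheaf $F$ has a non-zero section. Its image $\cO_\Gamma$ has $H^1=0$, hence Euler characteristic at least one, and stability forces $F=\cO_\Gamma$. In particular $H^0(\cO_\Gamma)=\C$ and $\Gamma\subset Y_t$.

By (G1), $t$ is a non-zero section of $I_C/I_C^2$. It cannot lie in the subbundle $\cO(-1)$ spanned by $z$. The complete local ring of $Y$ at the generic point of $C$ is therefore $\C(x)[[z,t]]$, and there $\Gamma$ has ideal $(z^d,t)$. Since $z,v$ are also coordinates, $v\equiv\beta t$ modulo $(z,t^2)$ for some $\beta\in\C(x)^\times$.

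As $H^1(F)=0$, a first-order deformation of $F$ is the structure sheaf of a deformation $\Gamma_\epsilon$ of $\Gamma$. Its global functions are $\C[\epsilon]$, so $t=c\epsilon$ on it for some $c\in\C$. Suppose that its image in $B$ is constant. Then $z$ has characteristic polynomial $z^d$. By Cayley--Hamilton and a comparison of lengths, $\Gamma_\epsilon$ has generic ideal $(z^d,t-c\epsilon)$. Hence $\tr v=d\beta c\epsilon$.

On the other hand $\tr z^j=0$ for $j\ge1$, so \eqref{eq:glue} gives $\tr v'=x^3\tr v$. Thus $\tr v$ is a global section of $\cO(-3)$, and it vanishes. So $c=0$, and the deformation is generically trivial. It corresponds to a homomorphism $I_\Gamma\to\cO_\Gamma$ that vanishes generically, and this is zero because $\cO_\Gamma$ is pure.
\end{proof}

\subsection{The generic fibre}

\begin{prop}\label{prop:generic}
The $K$-points of $\Crit(f)$ over $T\to K$ are the pushforwards of the sums $\bigoplus\cO_{C_i}(a_i)^{\oplus k_i}$ of class $(d,\chi)$ whose summands have equal slope. They are polystable, and the Hessian of $f$ at each of them is non-degenerate. Exactly $n_d$ of them are stable, namely the sheaves $\pi_*\cO_{C_i}(\chi-1)$ with $\deg C_i=d$. These have integral spectral curves.
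\end{prop}

\begin{proof}
By semistable reduction, both a $K$-point of $\Crit(f)$ and a semistable sheaf on the generic fibre of $\cY$ extend over a finite extension $T'$ of $T$. Apply Proposition \ref{prop:crit} over $T'$ and $T'[\epsilon]$, and invert $s$. This identifies the two kinds of object, together with their endomorphisms and first-order deformations.

By (G2), the semistable sheaves on the generic fibre are the stated sums, and they have no self-extensions. So all tangent spaces of the critical stack vanish. This means that the Hessians are non-degenerate and the points are closed, that is, polystable. A polystable object is stable if and only if its endomorphisms are scalars, which here means that there is one summand.

Finally, suppose $C_i\to\pi(C_i)$ had degree greater than one. The pushforward of $\cO_{C_i}(\chi-1)$ to the normalisation $\PP^1$ of $\pi(C_i)$ would then split, contradicting stability.
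\end{proof}

In particular $Z_d$ is non-empty for $d\le\ell$. We write $g_d$ for the germ of $f_0$ on $M(d,1)$ at its point. By conservation of the Milnor number, $g_d$ has Milnor number $n_d$.

\section{BPS Categories of Flops}\label{sec:calc}

Fix $(d,\chi,w)$ with $\gcd(d,\chi,w)=1$. Suppose that $\Crit(f_0)\subset\fM(d,\chi)$ is non-empty. By Proposition \ref{prop:stable} it lies over one point $G^{\oplus k}$ of $M(d,\chi)$, where $G$ has degree $r=d/k$. Since $\dim\Ext^1_S(\pi_*G,\pi_*G)=r^2+1$, Luna's slice theorem identifies an \'etale neighbourhood of this point with $[U/\GL_k]\to\Spec A$, as in \S\ref{ssec:windows}; see \cite[\S2.4]{PThiggs}.

As in \cite{PThiggs,TodaS}, the central weight attached to $w$ is $\nu=w+d(d-3)/2$. With $e=rj$, the upper endpoint of the interval \eqref{eq:interval} is
\[
\frac{wj}{k}+\frac{e(2d-3-e)}{2}.
\]
The second term is an integer. The first is not, because $k$ divides $\gcd(d,\chi)$ and so is coprime to $w$. The interval has integral length, so $\nu$ is generic.

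\begin{define}\label{def:BPS}
The \emph{BPS category} of $Y$ is $\BB(d,\chi)_w=\MF(\widehat\Lambda,f_0)$, where $\widehat\Lambda$ is the completion at $p_0$ of the algebra of \S\ref{ssec:windows}. If $\Crit(f_0)$ is empty, it is zero.
\end{define}

Near $p_0$, the BPS category of Higgs bundles in \cite{PThiggs} is $D^b(\Lambda)$. So $\BB(d,\chi)_w$ consists of the matrix factorisations of $f_0$ with terms in that category, localised at the only point where they are supported.

\subsection{Polynomial approximation}

Theorem \ref{thm:rigid} concerns polynomial functions, so we need the following form of Tougeron's lemma. Assume that $\Crit(f_0)\subset\fM(d,\chi)$ is non-empty. By \emph{the two charts} we mean the base change of $U$ to the completion of $A\otimes T$ at $p_0$, and the completion of $M(d,1)\times\Spec T$ at $Z_d$.

\begin{lemma}\label{lem:poly}
Let $h\in\widehat\cB$, and suppose $h_0$ has the same critical schemes as $f_0$ on $\fM(d,\chi)$ and $\fM(d,1)$. Then there is an $h'\in\cB$ with the same critical schemes as $h$, which on each of the two charts is obtained from $h$ by an equivariant $T$-linear change of coordinates. If $h_0$ is a polynomial, we can take $h'_0=h_0$.
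\end{lemma}

\begin{proof}
Let $I\subset\widehat\cB$ be the ideal of functions that vanish on both critical schemes of $h$. Its zero locus meets $s=0$ only at the origin. Hence $\widehat\cB/I^4$ is finite over $T$, and $\cB$ surjects onto it. Choose $h'\in\cB$ with $h'-h\in I^4$. If $h_0$ is a polynomial, do this by approximating $(h-h_0)/s$.

The ideal $I$ pulls back into the Jacobian ideal $J$ of $h$, so the derivatives of $h'-h$ lie in $I^2J$. By Nakayama's lemma, all the functions $h_\tau=h+\tau(h'-h)$ have Jacobian ideal $J$. On each chart we can thus write $h'-h=\theta_\tau(h_\tau)$, where $\theta_\tau$ is a relative vector field with coefficients in $I^3$. We may take it to be invariant. The flow of $-\theta_\tau$ converges $I$-adically and gives the change of coordinates.
\end{proof}

\subsection{The calculation}

\begin{theorem}\label{thm:main}
If $\gcd(d,\chi,w)=1$, then $\BB(d,\chi)_w\simeq\MF(\C[[y_1,\dots,y_{d^2+1}]],g_d)$ for $d\le\ell$, and $\BB(d,\chi)_w=0$ for $d>\ell$.
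\end{theorem}

\begin{proof}
If $\Crit(f_0)\subset\fM(d,\chi)$ is empty, Proposition \ref{prop:generic} gives $n_d=0$. Then $d>\ell$ and the theorem holds. So assume it is non-empty.

By Lemma \ref{lem:poly} we may assume that $f\in\cB$. This does not change the critical schemes, and changes $\BB(d,\chi)_w$ and $g_d$ only up to equivalence. After shrinking $\Spec A$, Proposition \ref{prop:stable} and Lemma \ref{lem:nccr} place us in Setup \ref{setup}. By Lemma \ref{lem:gen}, $\BB(d,\chi)_w\simeq\Perf\cA$.

\medskip\noindent\emph{Step 1: a dimension count.}
Proposition \ref{prop:generic} lists the critical points of $f$ on the generic fibre. By Lemma \ref{lem:local}, each of the $n_d$ stable ones has $\sH_p(f)=K$, and the others have $\sH_p(f)=0$. Points outside the image of the critical locus contribute nothing, since there $\theta(f)$ is a unit for some invariant vector field $\theta$, and $\theta(f)$ is a coboundary. Theorem \ref{thm:rigid}(1) gives
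\begin{equation}\label{eq:count}
\dim\sH(f_0)=n_d.
\end{equation}
If $d>\ell$ this is zero, and the category vanishes by \eqref{eq:action}. From now on $d\le\ell$.

\medskip\noindent\emph{Step 2: a second deformation of $f_0$.}
By Proposition \ref{prop:unram} there are functions $a=(a_1,\dots,a_c)$ on $B$, vanishing at $0$, whose differentials are a basis of the cotangent space of $Z_d$. The tangent space of $Z_d$ is the kernel of the Hessian of $f_0$ on $M(d,1)$. So the Hessian is non-degenerate on the subspace $da=0$.

The Morse lemma with parameters $(a,s)$ now provides further coordinates $b$ on the completion of $M(d,1)\times\Spec T$ such that
\[
f=\gamma(a,s)+q(b),
\]
where $q$ is a sum of squares. Choose a curve $C_1$ of degree $d$ in (G2). The critical point $F_1=\pi_*\cO_{C_1}$ has coordinates $a=\alpha$ and $b=0$, for some $\alpha\in sT^c$. Define
\[
h=f-\gamma(a,s)+\gamma(a-\alpha,0).
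\]
Since the $a_i$ are functions on $B$, we have $h\in\widehat\cB$. Moreover $h_0=f_0$.

On the chart of $M(d,1)$ we have $h=\gamma(a-\alpha,0)+q(b)$. So in suitable coordinates over $T$, centred at $F_1$, the function $h$ is the constant germ $g_d$. By Lemma \ref{lem:poly} we may assume that $h\in\cB$ while keeping these properties. Differentiating with respect to $s$ shows that $\partial_sh$ lies in the Jacobian ideal of $h$ on this chart.

\medskip\noindent\emph{Step 3: the generic fibre of $h$ on $M(d,\chi)$.}
Let $E_1=\pi_*\cO_{C_1}(\chi-1)$. It gives a stable $K$-point of $\Spec A$ that specialises to $p_0$. It has the same spectral curve as $F_1$, and this curve is integral by Proposition \ref{prop:generic}.

Over the completion of $B_K$ at this curve, choose a section of the universal spectral curve through a smooth point. Twisting by $\chi-1$ times this section is an isomorphism from $M(d,1)$ to $M(d,\chi)$ over that completion. It sends $F_1$ to $E_1$. It preserves $h$ and $\partial_sh$, because both are functions on $B_K$. So $h$ has a critical point of type $g_d$ at $E_1$, with critical value zero, and $\partial_sh$ lies in its Jacobian ideal.

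By Lemma \ref{lem:local}(1), the space $\sH_{E_1}(h)$ has dimension $n_d$, and $\partial_sh$ vanishes in it. Since $h_0=f_0$, equation \eqref{eq:count} and Theorem \ref{thm:rigid}(1) force $\sH_p(h)=0$ at every other point $p$ that specialises to $p_0$. Theorem \ref{thm:rigid}(2) and Lemma \ref{lem:gen} now give
\begin{equation}\label{eq:const}
\MF(\Lambda[[s]],h)\simeq\MF(\Lambda[[s]],f_0)\simeq\Perf(\cA\otimes T).
\end{equation}

\medskip\noindent\emph{Step 4: return to the special fibre.}
The completion of $\Lambda\otimes K$ at $E_1$ is a matrix algebra over $K[[y]]$, with coordinates $y$ in which $h=g_d$. Base change gives a functor
\[
\MF(\Lambda[[s]],h)\otimes_TK\longrightarrow\MF(K[[y]],g_d).
\]
By \eqref{eq:action} and Step 3, the morphism complexes on the left have finite-dimensional cohomology supported at $E_1$. So the functor is fully faithful.

Let $\mathfrak p\subset A[[s]]$ be the ideal of the $T$-point $E_1$; it contains $h$. The stabilisation of $\Lambda[[s]]/\mathfrak p\Lambda[[s]]$ maps to a sum of copies of the stabilised residue field, which generates the right-hand side \cite{Dyckerhoff}. Together with \eqref{eq:const}, this proves
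\begin{equation}\label{eq:overK}
\Perf(\cA\otimes_\C K)\simeq\MF(K[[y]],g_d).
\end{equation}

Both $\cA$ and $g_d$ are defined over a countable subfield $k_0\subset\C$. The fields $K$ and $\C$ are algebraically closed and have the same transcendence degree over $k_0$, so they are isomorphic over $k_0$. Transporting \eqref{eq:overK} along such an isomorphism gives a $\C$-linear equivalence $\Perf\cA\simeq\MF(\C[[y]],g_d)$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:con}]
The stable sheaf of slope zero is $\cO_C(-1)$. The open substack of $\fM(d,0)$ where $V\cong\cO(-1)^{\oplus d}$ is $[\gl_d^{\oplus2}/\GL_d]$, with $\phi=X_0+xX_1$. On it, \eqref{eq:f} reads $f_0=\tr W$ for Ferrari's potential
\[
W=\Res_{x=0}\Xi(x,X_0+xX_1,0)\,dx\in\C\langle\!\langle X_0,X_1\rangle\!\rangle.
\]
By Proposition \ref{prop:crit}, the finite-dimensional modules over the completed Jacobi algebra $\Jac(W)$ form the extension closure of $\cO_C(-1)$. Hence $\Jac(W)\cong A_{\mathrm{con}}$. The categories $\BB(d,0)_w$ are, by definition, the quasi-BPS categories of this quiver with potential in generic weight \cite{PTquiver}. Now apply Theorem \ref{thm:main}, and recall that the Hochschild cohomology of $\MF(g_d)$ is the Jacobian algebra of $g_d$ \cite{Dyckerhoff}.
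\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Fix $a\ge2$. The length two flops $Y_{a,b}$ of \cite{vG} with $b\in\{a,\dots,2a-1,\infty\}$ are pairwise non-isomorphic; see \cite[\S1.1]{vG}. Their quivers with potential show that $Z_1$ is the Jacobian scheme of a $D_{2a+1}$ singularity and that $Z_2$ is the Jacobian scheme of an $A_{a-1}$ singularity. In a given number of variables, a singularity of type $A$ or $D$ is determined by its Jacobian algebra. So $g_1$ and $g_2$ do not depend on $b$. By Theorem \ref{thm:main}, neither does any $\BB(d,\chi)_w$.
\end{proof}

\section{Rigidity of Calabi--Yau Families}\label{sec:rigid}

We now prove Theorem \ref{thm:rigid}. We work in Setup \ref{setup}, and write $\sH_{\mathrm{loc}}$ for the localisation of $\sH(f)$ at $(p_0,s=0)$.

\subsection{Comparison with differential forms}

\begin{lemma}\label{lem:summand}
Up to a shift of parity, $\sH(f)$ is a direct summand of the $A\otimes T$-module $\mathbb{H}^\bullet(X,(\Omega_X^\bullet\otimes T,\,df\wedge))$.
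\end{lemma}

\begin{proof}
For an $A$-linear dg category $\cC$, let $(C_\bullet(\cC),\mathsf{b})$ be its Hochschild chain complex over $\C$. Let $\iota_f$ be the operator on $C_\bullet(\cC)\otimes T$ that inserts $f$ in all positions, that is, the shuffle product with the cycle $1[f]$. For a variable $u$ of cohomological degree two, put
\[
\mathsf{C}(\cC)=\bigl((C_\bullet(\cC)\otimes T)[[u]][u^{-1}],\ \mathsf{b}+u\,\iota_f\bigr).
\]
This is functorial for $A$-linear dg functors. It sends Morita equivalences to quasi-isomorphisms, as one sees by filtering by powers of $u$.

By (N2), the functor $-\otimes_\Lambda\cV$ from $\Perf\Lambda$ to $\Perf X$ is fully faithful. Its right adjoint preserves perfect complexes, because $X$ is projective over $A$ and $\Lambda$ has finite global dimension. Thus $\Perf\Lambda$ is an $A$-linear retract of $\Perf X$, and $\mathsf{C}(\Lambda)$ is a retract of $\mathsf{C}(\Perf X)$ in the derived category.

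The Hochschild complex of $\Perf X$ maps quasi-isomorphically to the derived global sections of the sheafified Hochschild complex \cite{Keller}. This map commutes with $\iota_f$, and the Hochschild--Kostant--Rosenberg map sends $\iota_f$ to $df\wedge$. So $\mathsf{C}(\Perf X)$ computes the hypercohomology in the statement, graded by parity.

It remains to compare $\mathsf{C}(\Lambda)$ with \eqref{eq:cochains}. Let $n$ be the Calabi--Yau dimension. By (N1) there is a cycle $\eta\in C_n(\Lambda)$ whose cap product gives isomorphisms $\HH^i(\Lambda)\cong\HH_{n-i}(\Lambda)$ \cite{VdB}. In particular $\HH_j(\Lambda)=0$ for $j>n$, so $\eta$ extends to a cycle $\eta+u\eta_1+u^2\eta_2+\cdots$ for $\mathsf{b}+u\iota_f$. Cap product with this cycle is a chain map from the $2$-periodic version of \eqref{eq:cochains} to $\mathsf{C}(\Lambda)$. It is a quasi-isomorphism on the graded pieces of the $u$-adic filtration, hence a quasi-isomorphism.
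\end{proof}

\subsection{Freeness}

We use two theorems of Saito. The direct image of a polarisable Hodge module under a projective morphism is strict, and its cohomology sheaves are Hodge modules \cite[Th\'eor\`eme 5.3.1]{Saito}. The associated graded of a Hodge module on a smooth variety of dimension $N$ is a Cohen--Macaulay sheaf of dimension $N$ on the cotangent bundle \cite[Lemme 5.1.13]{Saito}.

\begin{proof}[Proof of Theorem \ref{thm:rigid}(1)]
Embed $\Spec A$ in $\A^N$, extend $f$ to a polynomial on $\A^N$ with coefficients in $T$, and let $\varpi\colon X\to\A^N$ be the induced projective morphism. Let $\kappa_1,\dots,\kappa_N$ be the fibre coordinates on $T^*\A^N$. Up to shift, the associated graded of the filtered direct image of $\omega_X$ is the complex
\[
\cG=\mathbf{R}\Gamma\Bigl(X,\bigl(\Omega_X^\bullet[\kappa_1,\dots,\kappa_N],\ \textstyle\sum_i\kappa_i\,d\varpi_i\wedge\bigr)\Bigr)
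\]
of modules on $T^*\A^N$. By Saito's theorems, each non-zero cohomology module $\cG^j$ is Cohen--Macaulay of dimension $N$. It is supported on covectors whose pullback vanishes at some point of $X$.

The derived restriction of $\cG\otimes T$ to the graph $\kappa_i=\partial_if$ computes the hypercohomology in Lemma \ref{lem:summand}. By hypothesis, the graph of $df_0$ meets the support of $\cG^j$ in at most one point, which lies over $p_0$. At that point the elements
\[
\kappa_1-\partial_1f,\quad\dots,\quad\kappa_N-\partial_Nf,\quad s
\]
are a system of parameters for the Cohen--Macaulay module $\cG^j\otimes T$, hence a regular sequence. So the restriction of $\cG^j\otimes T$ to the graph has no higher Tor there, and no $s$-torsion. By Lemma \ref{lem:summand}, $\sH_{\mathrm{loc}}$ has no $s$-torsion, and $\sH(f)/s$ is supported at $p_0$.

Since $T$ is complete, it follows that $\sH_{\mathrm{loc}}$ is finite over $T$, hence free. The long exact sequence for multiplication by $s$ gives $\sH_{\mathrm{loc}}/s=\sH(f_0)$. Finally $\sH_{\mathrm{loc}}\otimes_TK=\bigoplus_p\sH_p(f)$, which proves the formula.
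\end{proof}

\subsection{Trivialising the family}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(2)]
The central element $\partial_sf$ is a cocycle in \eqref{eq:cochains}. By hypothesis its class in $\sH_{\mathrm{loc}}$ is torsion, so it is zero by part (1). We have $\sH_{\mathrm{loc}}=\sH(f)\otimes_{A\otimes T}A[[s]]$, which is computed by cochains with values in $\Lambda[[s]]$. Hence
\[
\partial_sf=\delta\zeta+[f,\zeta],
\]
where $\zeta$ is a finite sum of such cochains, each with an odd number of arguments. Extend them continuously to $\Lambda[[s]]$.

Let $Q$ be the coderivation of the $s$-adically completed tensor coalgebra on $\Lambda[1]$ that encodes the product and the curvature $f$. Let $\hat\zeta$ be the even coderivation defined by $\zeta$. The equation above reads $\partial_sQ=[Q,\hat\zeta]$. Solve
\[
\partial_s\Phi=-\hat\zeta\,\Phi,\qquad\Phi|_{s=0}=\mathrm{id},
\]
order by order in $s$. Then $\Phi$ is a coalgebra automorphism and $\partial_s(\Phi^{-1}Q\Phi)=0$. So $\Phi$ is a $T$-linear isomorphism of curved $A_\infty$-algebras from $(\Lambda[[s]],f_0)$ to $(\Lambda[[s]],f)$.

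Modulo any power of $s$, only finitely many Taylor components $\Phi_j$ are non-zero, and the same holds for $\Phi^{-1}$. A factorisation on a free module is a Maurer--Cartan element $D$ of a matrix algebra over the curved algebra. The usual formula $D\mapsto\sum_j\Phi_j(D,\dots,D)$ therefore converges, and is a bijection between factorisations of $f_0$ and of $f$ on free modules. Inserting the Maurer--Cartan elements between the arguments of the $\Phi_j$ extends this bijection to an $A_\infty$-functor. That functor is the identity modulo $s$, so it is an isomorphism on morphism complexes. Passing to idempotent completions gives the equivalence.
\end{proof}

\end{document}
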